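\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{The scattering phase of magnetic edge states:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchendorfer and Graf proved that the phase acquired by a magnetic edge state at a bend of the boundary tends, for large fields, to a multiple of the bending angle. We give a short proof, based on an explicit approximate eigenfunction and on Green's formula. It also yields the phase in closed form and a slightly better rate of convergence.
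\end{abstract}

\section{Introduction}

At energies between the Landau levels, an electron confined to a planar domain in a homogeneous magnetic field moves along the boundary, and in one direction only \cite{BP,FGW}. A bend in the boundary cannot reflect it, but it shifts its phase. Buchendorfer and Graf \cite{BG} showed that for strong fields the shift depends on the bend only through its total angle. The purpose of this note is to prove their result by simpler means.

The setting is that of \cite{BG}. Let $\Omega\subset\R^2$ be a simply connected domain bounded by one unbounded curve $\gamma\in C^4(\R)$, with arc length $s$ and inward normal $\nu=\dot\gamma^\perp$, where $(a_1,a_2)^\perp=(-a_2,a_1)$. The curvature $\kappa=\ddot\gamma\cdot\nu$ is supported in some interval $[-s_0,s_0]$, and the bending angle satisfies
\[
\theta:=\int\kappa(s)\,\dd s\in[-\pi,\pi).
\]
Let $\Omega_0=\R\times\R_+$. As $\theta\ne\pi$, there is a continuous function $w(s)\ge c_1+c_2|s|$, with $c_1,c_2>0$, such that
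\[
x(s,u)=\gamma(s)+u\nu(s),\qquad 0\le u<w(s),
\]
defines coordinates on a part $\Omega^e$ of $\bar\Omega$, with Jacobian $1-u\kappa(s)$ bounded away from zero. They are Euclidean on the two \emph{tails} $\pm s>s_0$ of $\Omega^e$.

We write the field as $\beta^2$ and set $h=\beta^{-1}$. The Hamiltonian on $L^2(\Omega)$ is
\[
H=\Pi_1^2+\Pi_2^2,\qquad \Pi=-ih\nabla-\beta A,
\]
with Dirichlet boundary conditions. Here $A\in C^1(\bar\Omega)$ and $\partial_1A_2-\partial_2A_1=1$, so that $[\Pi_1,\Pi_2]=i$. The gauge is restricted by
\begin{equation}\label{gauge}
A\cdot\dot\gamma=0\ \text{ on }\partial\Omega,\qquad A=(-u,0)\ \text{ on the tails},
\end{equation}
the latter in the coordinates $(s,u)$. The comparison dynamics is generated by the Dirichlet operator
\[
H_0=(-ih\partial_s+\beta u)^2-h^2\partial_u^2
\]
on $L^2(\Omega_0)$. The two Hilbert spaces are related by
\[
(J\psi)(x(s,u))=j(u-w(s))\psi(s,u),\qquad J\psi=0\ \text{ outside }\Omega^e,
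\]
where $j$ is smooth, equal to $1$ on $(-\infty,-2w_0]$ and to $0$ on $[-w_0,\infty)$, for some $w_0>0$.

\begin{theorem}[{\cite[Thm.~1]{BG}}]\label{thm1}
For every $\beta>0$ the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{iHt}Je^{-iH_0t}
\]
exist. They are isometric, independent of $w$ and $j$, and complete: $\Ran W_\pm=\Ran\Pac(H)$.
\end{theorem}

To compare different fields one passes to the variable $y=\beta u$ and to the momentum $k$ along the edge. The unitary map
\[
\mathcal F_\beta:L^2(\R\times\R_+)\to L^2(\Omega_0),\qquad
(\mathcal F_\beta\psi)(s,u)=\frac{\beta}{\sqrt{2\pi}}\int e^{i\beta ks}\psi(k,\beta u)\,\dd k,
\]
transforms $H_0$ into
\[
\widehat H_0=\int^\oplus H_0(k)\,\dd k,\qquad H_0(k)=-\partial_y^2+(y+k)^2,
\]
with a Dirichlet condition at $y=0$. We use the following standard facts \cite{BP}. The spectrum of $H_0(k)$ consists of simple eigenvalues $E_n(k)$, $n\in\N=\{0,1,\dots\}$. Each is smooth in $k$, has $E_n'>0$, and has range $(2n+1,\infty)$. The normalized eigenfunctions $\psi_n(k,y)$ can be chosen real and smooth in $(k,y)$, and smooth in $k$ as elements of $L^2(\R_+)$. In particular $H_0$ is absolutely continuous. Let $P_n(k)$ be the projection onto $\psi_n(k)$, and let
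\[
S=\mathcal F_\beta^{-1}W_+^*W_-\mathcal F_\beta,\qquad
S_\phi=\int^\oplus\sum_ne^{i\phi_n(k)}P_n(k)\,\dd k,
\]
where
\begin{equation}\label{phase}
\phi_n(k)=-\theta\,\frac{\ip{\psi_n(k)}{H_1(k)\psi_n(k)}}{E_n'(k)},\qquad
H_1(k)=y^3+3ky^2+2k^2y.
\end{equation}
The main result is the following; $E_\Delta(\cdot)$ denotes a spectral projection.

\begin{theorem}[{cf.\ \cite[Thm.~2]{BG}}]\label{thm2}
As $\beta\to\infty$, $S\to S_\phi$ strongly. If $\Delta$ is an open interval with $\bar\Delta\cap(2\N+1)=\emptyset$, then
\begin{equation}\label{rate}
\norm{(S-S_\phi)E_\Delta(\widehat H_0)}\le C_\Delta\,\beta^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{closed}
\phi_n(k)=-\frac{\theta}{3}\bigl(E_n(k)-k^2\bigr).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BG} the bound is $C_{\Delta,\varepsilon}\beta^{-1+\varepsilon}$ for any $\varepsilon>0$, and \eqref{closed} appears as a heuristic approximation for large $n$.
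\end{remark}

We end with some comments on the proof and its sources. The general plan is taken from \cite{BG}: construct a WKB solution to first order, and integrate its error in time against a propagation estimate for $H$. Both ingredients turn out to be elementary.

First, the correction to the transverse wave function is explicit (Lemma~\ref{corrector}). The WKB solution can therefore be inserted directly into the differential equation, at fixed $k$. The operator-valued symbol calculus of \cite{BG} is not needed, nor are the weighted resolvent bounds, the second identification operator and the modified wave operators. The trick of applying a first order operator with polynomial coefficients to $\psi_n$ is familiar from the moment identities for the Neumann problem, which go back to \cite{BS}.

Second, \cite{BG} derives the propagation estimate from the Mourre estimate of \cite{FGW} and from Mourre theory. We prove it directly, from a time-independent inequality which follows from Green's formula in the manner of Rellich \cite{Re}. Two ideas of \cite{FGW} enter: to use the guiding center as an observable, and to compare with the resolvent in the whole plane.

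Higher order expansions are announced in \cite[Sect.~5]{BG}, with proofs deferred to Buchendorfer's thesis, which we have not seen. Curvature corrections for edge states in bounded domains are studied in \cite{GV,FLRV}, and transmission through a bent Dirac interface in \cite{Dr}.

Formula \eqref{closed} is proved in Sect.~\ref{sec:phase}. Thm.~\ref{thm1} is proved in Sect.~\ref{sec:wave}, by the usual trace class method. The rest of Thm.~\ref{thm2} is proved in Sect.~\ref{sec:large}.

\section{The scattering phase and skipping orbits}\label{sec:phase}

Fix $n$ and $k$, write $\psi=\psi_n(k,\cdot)$, $E=E_n(k)$, $\psi'=\partial_y\psi$, and set
\begin{equation}\label{notation}
T=H_0(k)-E,\qquad v=y+k,\qquad q=v^2-k^2,\qquad \mu=\tfrac13(E-k^2).
\end{equation}
Then $H_1(k)=vq$ and $\psi''=(q-3\mu)\psi$. The function $\psi$ and its derivatives decay exponentially; see Lemma~\ref{decay} in the Appendix.

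\begin{lemma}\label{corrector}
The function $\chi=\frac16q\psi'+\frac13y\psi$ vanishes at $y=0$ and satisfies
\begin{equation}\label{chi}
T\chi=-\psi'-v(q-2\mu)\psi .
\end{equation}
Consequently $\phi_n(k)=-\mu\theta$, which is \eqref{closed}.
\end{lemma}

\begin{proof}
We have $q(0)=0$, $q'=2v$ and $q''=2$. Differentiating $T\psi=0$ gives $T\psi'=-2v\psi$. Hence
\[
T(q\psi')=-2\psi'-4v\psi''-2vq\psi=-2\psi'-6v(q-2\mu)\psi,
\]
while $T(y\psi)=-2\psi'$. This proves \eqref{chi}. Now take the inner product with $\psi$. We have $\ip{\psi}{T\chi}=0$ and $\ip{\psi}{\psi'}=0$, and $2\ip{\psi}{v\psi}=E_n'(k)$ by the Feynman--Hellmann formula. Thus $\ip{\psi}{H_1(k)\psi}=\mu E_n'(k)$.
\end{proof}

\begin{remark}
A skipping orbit of energy $E$ meeting the boundary at an angle $\eta$ corresponds to $k=\sqrt E\cos\eta$. Then \eqref{closed} reads $\phi_n=-\frac13\theta E\sin^2\eta$. This is the value computed from the classical action in \cite[Sect.~2]{BG}, which is thus exact in every band.
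\end{remark}

\section{Existence and completeness}\label{sec:wave}

We begin with some notation, used also in Sect.~\ref{sec:large}. Let $\jp{x}=(1+|x|^2)^{1/2}$ and $\rho=\jp{x}^{-1}$. Pick $c_0>0$ with $2c_0\jp{s}<w(s)$, and a smooth function $\zeta_0$ equal to $1$ on $(-\infty,c_0]$ and to $0$ on $[2c_0,\infty)$. Set
\[
\zeta=\zeta_0(u/\jp{s}).
\]
Functions of $(s,u)$ containing a factor $\zeta$ are regarded as functions on $\Omega$, extended by zero. Since the coordinates are Euclidean on the tails,
\begin{equation}\label{zeta}
C^{-1}\jp{s}\le\jp{x}\le C\jp{s}\ \text{ on }\supp\zeta,\qquad
|\nabla\zeta|\le C\rho,\qquad|\nabla^2\zeta|\le C\rho^2 .
\end{equation}
Let $\tau(s)$ be smooth, equal to $0$ for $s\le s_0+1$ and to $1$ for $s\ge s_0+2$. Define maps $L^2(\Omega_0)\to L^2(\Omega)$ by
\[
K_\pm\psi=\tau(\pm s)\zeta\psi,\qquad K\psi=(K_++K_-)\psi=:\xi\psi .
\]
By \eqref{gauge} they take $\D(H_0)$ into $\D(H)$. The states of the $n$-th band are
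\[
U_nf:=\mathcal F_\beta(f\psi_n)=\int e_{n,k}f(k)\,\dd k,\qquad
e_{n,k}(s,u)=\frac{\beta}{\sqrt{2\pi}}e^{i\beta ks}\psi_n(k,\beta u),
\]
for $f\in L^2(\R)$.

Statements about $H$ alone are gauge invariant. As $\Omega$ is simply connected, they may be proved in the gauge $A=(-x_2,0)$. There $H$ has the same differential expression as the Landau Hamiltonian $L$ on $L^2(\R^2)$, whose spectrum is $2\N+1$.

For the remainder of this section $\beta$ is fixed. We denote characteristic functions by $F(\cdot)$.

\begin{lemma}\label{free}
For every $R>0$,
\[
\slim_{t\to\pm\infty}F\bigl(\pm s\le R(1+u)\bigr)e^{-iH_0t}=0 .
\]
\end{lemma}

\begin{proof}
It suffices to consider states $\Phi_t=e^{-iH_0t}U_nf$ with $f\in C_0^\infty(\R)$. By Plancherel's theorem in $s$, the norm $\norm{F(u>a)\Phi_t}$ is independent of $t$, and it is small for large $a$. It remains to treat the region $\pm s\le R(1+a)$. There, for large $\pm t$ and $k\in\supp f$, the $k$-derivative of the phase $\beta ks-E_n(k)t$ has modulus at least $c(|s|+|t|)$. One integration by parts gives $\norm{\Phi_t(s,\cdot)}\le C(|s|+|t|)^{-1}$. The $L^2(\dd s)$-norm of this bound tends to zero.
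\end{proof}

For large $R$, both $J$ and $K$ act as the identity in Euclidean coordinates on $\{|s|>R(1+u)\}$. The lemma thus gives, for all $\Phi\in L^2(\Omega_0)$ and $t\to\pm\infty$,
\begin{equation}\label{equiv}
(J-K)e^{-iH_0t}\Phi\to0,\qquad K_\mp e^{-iH_0t}\Phi\to0,\qquad
\norm{Ke^{-iH_0t}\Phi}\to\norm{\Phi}.
\end{equation}

We shall use Pearson's theorem \cite{Pe}, \cite[Thm.~XI.7]{RS}. It states that if $H,H_0$ are self-adjoint, $M$ is bounded and $HM-MH_0$ is of trace class, then $e^{iHt}Me^{-iH_0t}\Pac(H_0)$ converges strongly as $t\to\pm\infty$. The two operators may act on different spaces.

\begin{proof}[Proof of Thm.~\ref{thm1}]
By \eqref{equiv} we may replace $J$ by $K$, and only existence and completeness remain to be shown. We have
\[
V:=HK-KH_0=-2ih\nabla\xi\cdot\Pi-h^2\operatorname{div}\nabla\xi .
\]
The coefficients of $V$ are $O(\rho)$ and are supported where $\jp{x}\le C(1+u)$. By the diamagnetic inequality \cite{HS}, the kernel of $(H+1)^{-1}$ is dominated by that of $(1-h^2\nabla^2)^{-1}$ on $\R^2$. Hence $(H+1)^{-1}\rho^2$ is Hilbert--Schmidt, and $(H+1)^{-1}\rho$ is compact.

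Let $g\in C_0^\infty(\R\setminus(2\N+1))$ be real. We claim that
\begin{enumerate}
\item[(i)] $g(H)Vg(H_0)$ is of trace class;
\item[(ii)] $g(H)K-Kg(H_0)$ is compact;
\item[(iii)] $g(H)(1-KK^*)$ is compact.
\end{enumerate}
For (i), write the operator as $g(H)\rho^2\cdot\rho^{-2}Vg(H_0)$. The first factor is Hilbert--Schmidt. So is the second: only finitely many bands and a compact set of momenta contribute, and the kernels $g(E_n(k))(\rho^{-2}Ve_{n,k})(x)$ are square integrable by Lemma~\ref{decay}.

If $g$ is replaced by $(\,\cdot-z)^{-1}$ with $z\notin\R$, the operator in (ii) equals $-(H-z)^{-1}V(H_0-z)^{-1}$, which is compact. The Stone--Weierstrass theorem then gives (ii).

The same argument applies with $H_0$ replaced by $L$ and $K$ by $1-\zeta^2$, a function which vanishes near $\partial\Omega$. Since $g(L)=0$, it shows that $g(H)(1-\zeta^2)$ is compact. This proves (iii), because $KK^*=\xi^2$ and $\zeta^2-\xi^2$ has bounded support.

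By (i), Pearson's theorem applies to $M=g(H)Kg(H_0)$ and, with $H$ and $H_0$ interchanged, to $M^*$. By (ii), these differ from $Kg(H_0)^2$ and $K^*g(H)^2$ by compact operators, which do not affect the limits. Since $g$ is arbitrary, it follows by density that $W_\pm$ and
\[
Z_\pm=\slim_{t\to\pm\infty}e^{iH_0t}K^*e^{-iHt}\Pac(H)
\]
exist. By (iii), $W_\pm Z_\pm=\Pac(H)$, so that $\Ran W_\pm\supset\Ran\Pac(H)$. The opposite inclusion holds because $W_\pm$ intertwines $H_0$ and $H$.
\end{proof}

\section{Scattering at large magnetic fields}\label{sec:large}

Fix $\Delta$ as in Thm.~\ref{thm2}; we may assume that it is bounded. The intervals $I_n=E_n^{-1}(\Delta)$ are bounded, and all but finitely many are empty. Throughout this section $\beta\ge1$, and constants depend only on $\Delta$ and on the geometry. The theorem rests on two propositions. The first provides approximate eigenfunctions which carry the phase $\phi_n$.

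\begin{proposition}\label{wkb}
For $k\in\bar I_n$ there are functions
\begin{equation}\label{Psi}
\Psi_k=K_-e_{n,k}+e^{i\phi_n(k)}K_+e_{n,k}+b_k,
\end{equation}
with $k\mapsto b_k\in\D(H)$ continuous, such that $r_k:=(H-E_n(k))\Psi_k$ satisfies
\begin{equation}\label{res}
\norm{\rho^{-1}r_k}^2\le C\beta^{-3}.
\end{equation}
Here $H$ acts as a differential expression.
\end{proposition}

The second says that the particle spends a time $O(\beta)$ near the bend.

\begin{proposition}\label{prop}
For $\beta$ large enough and all $\varphi\in\Ran E_\Delta(H)$,
\[
\int\norm{\rho\,e^{-iHt}\varphi}^2\,\dd t\le C\beta\norm{\varphi}^2 .
\]
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{thm2}]
Since $\norm{S-S_\phi}\le2$, we may take $\beta$ large. For $f\in C_0^\infty(I_n)$ let
\[
\Psi(t)=\int e^{-iE_n(k)t}\Psi_kf(k)\,\dd k,
\]
and define $b(t)$ and $r(t)$ in the same way from $b_k$ and $r_k$. By \eqref{Psi},
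\[
\Psi(t)=K_-e^{-iH_0t}U_nf+K_+e^{-iH_0t}U_ne^{i\phi_n}f+b(t).
\]
Thus $\Psi(t)$ lies in $\D(H)$ and is differentiable in $t$, with
\[
\frac{\dd}{\dd t}e^{iHt}\Psi(t)=ie^{iHt}r(t).
\]
In terms of the variable $E=E_n(k)$, both $b(t)$ and $r(t)$ are Fourier integrals. The Riemann--Lebesgue lemma gives $\norm{b(t)}\to0$ as $|t|\to\infty$, and Plancherel's theorem gives
\[
\int\norm{\rho^{-1}r(t)}^2\dd t
=2\pi\int\norm{\rho^{-1}r_k}^2\frac{|f(k)|^2}{E_n'(k)}\,\dd k\le C\beta^{-3}\norm{f}^2 .
\]
By \eqref{equiv}, $e^{iHt}\Psi(t)$ tends to $W_-U_nf$ as $t\to-\infty$, and to $W_+U_ne^{i\phi_n}f$ as $t\to+\infty$. The difference
\[
\varphi=W_+U_ne^{i\phi_n}f-W_-U_nf
\]
lies in $\Ran E_\Delta(H)$ by intertwining. Hence, by the Cauchy--Schwarz inequality and Prop.~\ref{prop},
\[
\norm{\varphi}^2=i\int\ip{\rho\,e^{-iHt}\varphi}{\rho^{-1}r(t)}\,\dd t
\le C\beta^{1/2}\norm{\varphi}\cdot\beta^{-3/2}\norm{f}.
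\]
So $\norm{\varphi}\le C\beta^{-1}\norm{f}$. Since $\mathcal F_\beta^{-1}W_+^*\varphi=(S_\phi-S)(f\psi_n)$, summing over the finitely many bands proves \eqref{rate}. Strong convergence follows, because the ranges of the projections $E_\Delta(\widehat H_0)$ span a dense subspace.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Prop.~\ref{wkb}]
We use the notation \eqref{notation}, with $y=\beta u$. On $\Omega^e$ the metric is $m^2\dd s^2+\dd u^2$, where $m=1-u\kappa=1-h\kappa y$. Write $A=A_s\dd s+A_u\dd u$ and let $\Lambda=\int_0^uA_u\,\dd u'$. From $\partial_sA_u-\partial_uA_s=m$ and $A_s(s,0)=0$ we get
\[
A-\dd\Lambda=-\bigl(u-\tfrac12\kappa u^2\bigr)\dd s .
\]
In particular $\Lambda\in C^2$. By \eqref{gauge}, $\Lambda$ vanishes on the tails. We set
\[
\Psi_k=\frac{\beta}{\sqrt{2\pi}}\,\zeta e^{i\Theta}a,\qquad
a=\psi+h\kappa\chi,\qquad
\Theta=\beta^2\Lambda+\beta ks-\mu\int_{-\infty}^s\kappa ,
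\]
with $\chi$ from Lemma~\ref{corrector}. As $\kappa\in C^2$, this is a $C^2$ function, and it vanishes on $\partial\Omega$. It equals $\zeta e_{n,k}$ on the tail $s<-s_0$, and $e^{-i\mu\theta}\zeta e_{n,k}$ on the tail $s>s_0$. Hence \eqref{Psi} holds, with $b_k$ supported in a fixed bounded set.

After conjugation with $e^{i\Theta}$, the normal component of $\Pi$ becomes $-i\partial_y$, and the tangential one becomes
\[
m^{-1}\bigl(v-h\kappa(\mu+\tfrac12y^2)-ih\partial_s\bigr)=v+hY,\qquad
Y:=m^{-1}\bigl(\kappa(\tfrac12q-\mu)-i\partial_s\bigr).
\]
Since $Y$ commutes with $v$,
\[
e^{-i\Theta}(H-E)e^{i\Theta}=(v+hY)^2-m^{-1}\partial_ym\partial_y-E=T+hQ+h^2Y^2,
\]
where $Q=2vY+\kappa m^{-1}\partial_y$. Eq.~\eqref{chi} says precisely that $Q\psi=-\kappa m^{-1}T\chi$. Using $T\psi=0$ and $1-m^{-1}=-h\kappa ym^{-1}$, we obtain the exact formula
\[
e^{-i\Theta}(H-E)e^{i\Theta}a=h^2\bigl(-\kappa^2ym^{-1}T\chi+Q(\kappa\chi)+Y^2a\bigr).
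\]
The bracket vanishes for $s\notin\supp\kappa$. It involves at most two derivatives of $\kappa$, and by Lemma~\ref{decay} it is bounded by $Ce^{-y/2}$.

The remaining contribution to $r_k$ comes from $[H,\zeta]e^{i\Theta}a$. This is also bounded by $Ce^{-y/2}$, and it is supported where $y\ge c_0\beta\jp{s}$. There $e^{-y/4}\le C(\beta\jp{s})^{-2}$. Altogether,
\[
|r_k|\le C\beta^{-1}\jp{s}^{-2}e^{-\beta u/4}
\]
on $\supp\zeta$, and $r_k=0$ elsewhere. By \eqref{zeta} this implies \eqref{res}.
\end{proof}

For Prop.~\ref{prop} we use Kato's criterion \cite{Ka}, \cite[Thm.~XIII.25]{RS}: if $M$ is bounded and $\norm{ME_I(H)}^2\le\alpha|I|$ for all bounded open intervals $I$, then $\int\norm{Me^{-iHt}\varphi}^2\dd t\le2\pi\alpha\norm{\varphi}^2$ for all $\varphi$.

\begin{proof}[Proof of Prop.~\ref{prop}]
We show that, for large $\beta$, all $E\in\Delta$ and all $\psi\in\D(H)$,
\begin{equation}\label{static}
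\norm{\rho\psi}^2\le C\norm{\omega}^2+C\beta\norm{\omega}\bigl(\norm{\psi}+\norm{\Pi\psi}\bigr),
\qquad\omega:=(H-E)\psi .
\end{equation}
This suffices. Indeed, if $\psi\in\Ran E_{I\cap\Delta}(H)$ and $E\in I\cap\Delta$, then $\norm{\omega}\le|I\cap\Delta|\,\norm{\psi}$ and $\norm{\Pi\psi}\le C\norm{\psi}$. So Kato's criterion applies to $M=\rho E_\Delta(H)$ with $\alpha=C\beta$.

We work in the gauge $A=(-x_2,0)$. We may assume that $\psi$ has bounded support and lies in the Sobolev space $\mathsf H^2(\Omega)\cap\mathsf H^1_0(\Omega)$. Such functions form a core, by truncation at large $|x|$ and elliptic regularity. Repeated indices are summed, and $\norm{\cdot}_\partial$ is the norm of $L^2(\partial\Omega,\dd s)$. Green's formula reads
\begin{equation}\label{green}
\ip{\varphi_1}{\Pi_a\varphi_2}-\ip{\Pi_a\varphi_1}{\varphi_2}
=ih\int_{\partial\Omega}\nu_a\bar\varphi_1\varphi_2\,\dd s .
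\end{equation}
For real $\sigma\in C^2(\bar\Omega)$, the vector field $X=(\nabla\sigma)^\perp$ is divergence free, and on the boundary $X\cdot\nu=\dot\sigma:=\frac{\dd}{\dd s}\sigma(\gamma(s))$. Therefore, for $\varphi\in\mathsf H^1(\Omega)$ of bounded support,
\begin{equation}\label{flux}
2\Imag\ip{\varphi}{X\cdot\Pi\varphi}=h\int_{\partial\Omega}\dot\sigma|\varphi|^2\,\dd s .
\end{equation}
Let $N^2=\norm{\rho\psi}^2+\norm{\rho\Pi\psi}^2$.

\medskip
1. \emph{The boundary values of $\Pi\psi$ control $\psi$.}
For $\sigma=\zeta s$ the field $X$ is bounded and $\dot\sigma=1$. So \eqref{flux} gives the trace inequality $h\norm{\varphi}_\partial^2\le C\norm{\varphi}\norm{\Pi\varphi}$, which extends by density to the form domain of $L$.

Extend $\psi$ by zero to the plane and take $\varphi=(L-E)^{-1}\psi$. Since $\Delta$ stays away from the spectrum of $L$, we have $\norm{\varphi}+\norm{\Pi\varphi}\le C\norm{\psi}$, and hence $h^{1/2}\norm{\varphi}_\partial\le C\norm{\psi}$. Two applications of \eqref{green} give
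\[
\norm{\psi}^2=\ip{(L-E)\varphi}{\psi}
=\ip{\varphi}{\omega}-ih\int_{\partial\Omega}\bar\varphi\;\nu\cdot\Pi\psi\,\dd s .
\]
Together with $\norm{\Pi\psi}^2=\ip{\psi}{\omega}+E\norm{\psi}^2$, this yields
\[
\norm{\psi}+\norm{\Pi\psi}\le C\bigl(\norm{(H-E)\psi}+h^{1/2}\norm{\Pi\psi}_\partial\bigr).
\]
We apply this bound to $\rho\psi$ in place of $\psi$. Because $|\nabla\rho|+|\nabla^2\rho|\le C\rho$, the terms $[H,\rho]\psi$ and $[\Pi,\rho]\psi$ have norm at most $ChN$. Thus
\begin{equation}\label{step1}
N^2\le C\bigl(\norm{\omega}^2+h^2N^2+h\norm{\rho\Pi\psi}_\partial^2\bigr).
\end{equation}

\medskip
2. \emph{A bound on the boundary values.}
Now take $\sigma=\zeta\arctan s$. By \eqref{zeta},
\begin{equation}\label{sigma}
|\sigma|+|X|\le C,\qquad|\nabla X|\le C\rho^2,\qquad\dot\sigma=\jp{s}^{-2}\ge c\rho^2 .
\end{equation}
Let $G=\sigma+hX\cdot\Pi$. To first order in $h$, this is $\sigma$ evaluated at the guiding center. Since $X_b[\Pi_a,\Pi_b]=i\partial_a\sigma$, the terms of order $h$ cancel in its commutator with $\Pi_a$:
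\[
[\Pi_a,G]=-ih^2(\partial_aX_b)\Pi_b .
\]
On $\partial\Omega$ the function $\psi$ vanishes, so $\Pi\psi$ is normal and $G\psi=h\dot\sigma\,\nu\cdot\Pi\psi$. Hence \eqref{green}, with $\varphi_1=\Pi_a\psi$ and $\varphi_2=G\psi$, gives
\[
\ip{H\psi}{G\psi}=\ip{\Pi_a\psi}{G\Pi_a\psi}
-ih^2\ip{\Pi_a\psi}{(\partial_aX_b)\Pi_b\psi}
-ih^2\int_{\partial\Omega}\dot\sigma|\Pi\psi|^2\dd s .
\]
Take imaginary parts. By \eqref{flux}, $\ip{\psi}{G\psi}$ is real, and the first term on the right contributes $\frac12h^2\int_{\partial\Omega}\dot\sigma|\Pi\psi|^2\dd s$. We arrive at
\[
\frac{h^2}{2}\int_{\partial\Omega}\dot\sigma|\Pi\psi|^2\dd s
=-\Imag\ip{\omega}{G\psi}-h^2\Real\ip{\Pi_a\psi}{(\partial_aX_b)\Pi_b\psi}.
\]
Dividing by $h$ and using \eqref{sigma},
\[
h\norm{\rho\Pi\psi}_\partial^2\le C\beta\norm{\omega}\bigl(\norm{\psi}+\norm{\Pi\psi}\bigr)+ChN^2 .
\]
Insert this into \eqref{step1}. For small $h$ the terms containing $N^2$ are absorbed on the left, and \eqref{static} follows.
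\end{proof}

\section{Appendix: decay of the eigenfunctions}

\begin{lemma}\label{decay}
For all $n,l\in\N$, and uniformly for $k$ in a compact set,
\[
|\partial_y^l\psi_n(k,y)|\le C(1+y)^{2l}e^{-y}.
\]
\end{lemma}

\begin{proof}
In the notation of Sect.~\ref{sec:phase}, $\psi$ vanishes at infinity and $\norm{\psi}_\infty^2\le2\norm{\psi}\norm{\psi'}\le2\sqrt E$. Choose $y_0$, uniformly in $k$, such that $v^2-E\ge1$ for $y\ge y_0$. The maximum principle for $T$ on $[y_0,\infty)$ gives $|\psi(y)|\le|\psi(y_0)|e^{y_0-y}$ there. This is the case $l=0$. The other cases follow from $\psi''=(v^2-E)\psi$, by integrating from infinity for $l=1$ and by differentiating for $l>2$.
\end{proof}

\end{document}
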